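\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[margin=1in]{geometry}
\newcommand{\order}{{\mathcal O}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\tS}{\widetilde S}
\newcommand{\tG}{\widetilde G}
\newcommand{\tJ}{\widetilde J}
\newcommand{\tPi}{\widetilde\Pi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Stable and optimally accurate hyperbolic relaxation of general high-order PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every stable constant-coefficient evolution system, of any order $m\ge2$ and in any number of space dimensions, is the limit of a uniformly stable family of first-order hyperbolic systems of fixed size. With characteristic speeds at most $c$, the error for $H^s$ data is $\order(c^{-s/(m-1)+\varepsilon})$. The exponent $s/(m-1)$ is optimal, and at fixed size $\varepsilon$ cannot in general be removed. For scalar equations in one dimension, we disprove a stability conjecture of Ketcheson and Biswas, give a corrected system with the minimal number of unknowns, and find its exact rate of convergence. Finally, we approximate smooth solutions of nonlinear systems to any order in $1/c$, provided that the linearization satisfies an $L^2$ energy inequality.
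\end{abstract}

\section{Introduction}
Diffusive and dispersive equations transmit signals at infinite speed, yet their solutions can often be approximated by those of first-order hyperbolic systems with stiff source terms. The classical example is Cattaneo's relaxation of the heat equation. Ketcheson and Biswas \cite{KB} constructed such a \emph{hyperbolization} for the model equation $\partial_tu\pm\partial_x^mu=0$ of any order. They proved that it is stable, and that it converges for data with finitely many Fourier modes. They also conjectured that their construction is stable whenever the original equation is.

Here we determine which linear constant-coefficient equations can be hyperbolized, and how accurately. Section~\ref{sec:kdvb} gives a counterexample to the conjecture. Section~\ref{sec:general} contains two stable constructions: a small one for scalar equations in one dimension, and a larger one for arbitrary systems. In Section~\ref{sec:accuracy} we prove upper and lower bounds for their errors. Section~\ref{sec:nonlinear} extends the second construction to nonlinear systems, and Section~\ref{sec:discussion} lists what remains open.

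\subsection{Prior work and motivation}
The closest work after \cite{KB} is that of Giesselmann and Ranocha \cite{GR}. They prove convergence of order $\order(\tau)$, where $\tau$ is the relaxation time, to smooth solutions of several families of scalar equations in one dimension, including the KdV, Kawahara and Kuramoto--Sivashinsky equations. They observe that some systems of \cite{KB} lack a simple energy, and modify them accordingly. Convergence has also been studied for the Serre--Green--Naghdi equations \cite{Du}, diffusive-dispersive and thin-film equations \cite{BDR1,BDR2}, the Cahn--Hilliard equation \cite{GLRS}, and the multidimensional nonlinear Schr\"odinger equation \cite{MBKR}. Semilinear hyperbolic approximations of second-order parabolic systems are constructed in \cite{DM}. Each of these works relies on the structure of the class it treats. In a different direction, Gavassino \cite{Ga} embeds any stable dispersion relation in a causal kinetic model, by encoding the propagation in the initial data. We allow only finitely many unknowns, initialized locally.

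A relaxation time can be reparametrized at will, so we measure accuracy mainly against the largest characteristic speed $c$. This is the quantity that limits an explicit time step. To our knowledge, the best possible relation between $c$ and the error has not been determined before.

We borrow several ideas. The scalar construction uses the two-variable polynomial calculus of dissipative systems theory \cite{WT}, and its error analysis uses a corrector as in \cite{GR}. The general construction is a discrete-velocity model in the spirit of \cite{AN}. Like \cite{BDR2}, it first regularizes the equation by an elliptic filter and then relaxes the filter. The nonlinear argument follows Strang's principle \cite{St} that high-order consistency and linearized stability imply convergence. One lower bound uses the causality inequality for complex wavenumbers; see \cite{HSSW}.

\subsection{The Korteweg-de Vries-Burgers Equation}\label{sec:kdvb}
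For the stable equation $\partial_tu+\partial_x^3u=\mu\partial_x^2u$, $\mu>0$, the system proposed in \cite[Section 2.3]{KB} is
\begin{align}\label{kdvb}
\partial_tq_0+\partial_xq_2-\mu\partial_xq_1&=0,&
\tau\partial_tq_1&=\partial_xq_1-q_2,&
\tau\partial_tq_2&=q_1-\partial_xq_0.
\end{align}
For modes $e^{ikx+\lambda t}$, the three values of $\lambda$ have sum $ik/\tau$ and product $(ik^3-\mu k^2)/\tau^2$. If none had positive real part, all three would be imaginary, and so would their product. Hence \eqref{kdvb} is unstable for every $k\ne0$ and every $\tau>0$.

Now add $\mu(\partial_xq_0-q_1)$ to the right side of the second equation. This term vanishes in the relaxation limit, and it makes $\int(q_0^2+\tau q_1^2+\tau q_2^2)\,dx$ nonincreasing. (A different repair for this equation is given in \cite{GR}.) We will see that such a correction always exists.

Our main results are:
\begin{itemize}
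\item a stable hyperbolization of every stable linear scalar equation, with the minimal number of unknowns and an exact convergence rate (Theorems \ref{thm:scalar}, \ref{thm:rate} and \ref{thm:lower}(c));
\item a stable hyperbolization of every stable linear system in any dimension, with the optimal exponent in $c$ (Theorems \ref{thm:main} and \ref{thm:lower});
\item approximation of nonlinear systems to arbitrary order in $1/c$ (Theorem \ref{thm:nonlinear}).
\end{itemize}

\section{Two general approaches to hyperbolization}\label{sec:general}
We write $\|\cdot\|$ for the $L^2$ norm of a function or the norm of a matrix, and $\jp\xi=(1+|\xi|^2)^{1/2}$. Constants $C$ never depend on the relaxation parameters or the wavenumber. Consider first the scalar equation
\begin{align}\label{scalar}
\partial_tu+p(\partial_x)u=0,\qquad p(z)=\sum_{j=0}^m\alpha_jz^j,\qquad \alpha_j\in\real,\quad\alpha_m\ne0,\quad m\ge2.
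\end{align}
It is stable when $\re p(ik)\ge0$ for all real $k$. Index vectors from $0$, and put $V(z)=(1,z,\dots,z^{m-1})^T$ and $D=\operatorname{diag}(1,\tau,\dots,\tau)$. We study systems for $q_j\approx\partial_x^ju$ of the form
\begin{align}\label{small}
D\partial_tq+L(\partial_x)q=0,\qquad L(z)=zA+B,\qquad L(z)V(z)=p(z)e_0.
\end{align}

\subsection{An Obstruction to Stability}
Let $m$ be odd and $\alpha_m=\pm1$. The auxiliary equations of \cite{KB} are then
\begin{align}\label{KBaux}
\tau\partial_tq_j=\alpha_m(-1)^j(q_{m-j}-\partial_xq_{m-j-1}),\qquad j=1,\dots,m-1.
\end{align}
The equation for $q_0$ comes from \eqref{scalar} by replacing $\partial_x^mu$ with $\partial_xq_{m-1}$, and each lower derivative $\partial_x^ju$ with either $q_j$ or $\partial_xq_{j-1}$.

\begin{thm}\label{thm:unstable}
Let $m\ge3$ be odd and $\alpha_0=0$. However these replacements are chosen, the resulting system has an exponentially growing mode for every $\tau>0$ and every $k$ with $\re p(ik)>0$.
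\end{thm}
\begin{proof}
Since $m-j\neq j$, the matrix $B$ has zero diagonal, so $D^{-1}L(ik)$ has imaginary trace. Replacing the first column of $L$ by $LV=pe_0$ does not change its determinant. By \eqref{KBaux}, the block in rows and columns $1,\dots,m-1$ has determinant $\pm1$. Thus $\det L(ik)=\pm p(ik)$. If there is no growing mode, the trace forces all $m$ eigenvalues to be imaginary. Since $m$ is odd, $p(ik)$ is then imaginary.
\end{proof}

\subsection{General Linear Scalar Equations}
The lower-order coefficients must therefore enter the auxiliary equations as well. The next lemma shows how.

\begin{lemma}\label{lem:AB}
If \eqref{scalar} is stable, there are real $m\times m$ matrices $A,B$ and a real vector $g$ such that:
\begin{enumerate}
\item $A$ is symmetric, $a_{ij}=0$ for $i+j>m-1$, $a_{ij}=\pm\alpha_m$ for $i+j=m-1$, and $Ae_{m-1}=\alpha_me_0$;
\item $(zA+B)V(z)=p(z)e_0$;
\item $B+B^T=2gg^T$.
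\end{enumerate}
\end{lemma}
\begin{proof}
The real even polynomial $p(z)+p(-z)$ is nonnegative on the imaginary axis, so its imaginary roots have even multiplicity. Pairing its roots gives $p(z)+p(-z)=2g(z)g(-z)$, where $g(z)=g^TV(z)$ is real and has degree at most $m/2$. Define $A$ by
\begin{align}\label{bezout}
V(\zeta)^TAV(z)=\frac{p(z)+p(\zeta)-2g(z)g(\zeta)}{z+\zeta}.
\end{align}
The numerator vanishes at $\zeta=-z$, so the quotient is a symmetric polynomial of total degree at most $m-1$. The part of the numerator of degree $m$ is $\alpha_m(z^m+\zeta^m)$ if $m$ is odd, and $\alpha_m(z^{m/2}-(-\zeta)^{m/2})^2$ if $m$ is even. Dividing by $z+\zeta$ gives property 1.

It follows that $p(z)e_0-zAV(z)$ has degree at most $m-1$. It therefore equals $BV(z)$ for a constant matrix $B$, which is property 2. Finally,
\[
V(\zeta)^T(B+B^T)V(z)=p(z)+p(\zeta)-(z+\zeta)V(\zeta)^TAV(z)=2g(z)g(\zeta).\qedhere
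\]
\end{proof}

With these matrices,
\begin{align}\label{explicit}
L(z)q=\Big(\alpha_mzq_{m-1}+\sum_{j=0}^{m-1}\alpha_jq_j\Big)e_0+\sum_{j=1}^{m-1}(zq_{j-1}-q_j)Ae_{j-1}.
\end{align}
Indeed, the two sides have the same coefficient of $z$, so they differ by a constant matrix, and this matrix annihilates every $V(z)$.

\begin{thm}\label{thm:scalar}
Let \eqref{scalar} be stable, and take $A,B$ from Lemma \ref{lem:AB}. For every $\tau>0$, system \eqref{small} is symmetric hyperbolic and stable, with
\[
\frac12\frac{d}{dt}\int q^TDq\,dx=-\int(g^Tq)^2\,dx.
\]
For $\tau=0$ it is equivalent to \eqref{scalar} together with $q_j=\partial_x^ju$.
\end{thm}
\begin{proof}
Multiply \eqref{small} by $q^T$, integrate, and use properties 1 and 3. By property 1, the matrix $(a_{i,j-1})_{1\le i,j\le m-1}$ is invertible. Hence by \eqref{explicit} the auxiliary equations with $\tau=0$ say exactly that $q_j=\partial_xq_{j-1}$, and the first equation becomes \eqref{scalar}.
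\end{proof}

For $p(z)=\pm z^m$ the matrix $A$ is anti-diagonal, and we recover the system of \cite{KB}. For $p(z)=z^3-\mu z^2$ and $g(z)=\sqrt\mu\,z$ we obtain the corrected form of \eqref{kdvb}.

\subsection{General Linear Systems in Several Dimensions}\label{sec:systems}
Next consider a system of order exactly $m\ge2$,
\begin{align}\label{system}
\partial_tu=P(\partial)u=\sum_{|\alpha|\le m}P_\alpha\partial^\alpha u,\qquad x\in\real^d,\quad u\in\real^n.
\end{align}
Complex equations are treated as real systems. We call \eqref{system} \emph{stable} if $\|e^{tP(i\xi)}\|\le M$ for all $t\ge0$ and $\xi\in\real^d$. Any $L^2$ well-posed system becomes stable after a substitution $u\mapsto e^{-\omega t}u$. No symmetry of $P$ is assumed.

Fix $\theta\in(0,1)$ and an integer $N>m$. For a small length $h$, set
\begin{align}\label{params}
\delta=h^\theta,\qquad\tau=\delta h^m,\qquad c=h/\tau=h^{-(m-1+\theta)}.
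\end{align}
We first regularize \eqref{system} in space. For $v\in\{\pm e_1,\dots,\pm e_d\}$ let $S_v=(1+hv\cdot\nabla)^{-1}$, and put
\[
Y_j=S_{e_j}S_{-e_j}=(1-h^2\partial_j^2)^{-1},\qquad J=\prod_{j=1}^d\big(1-(1-Y_j)^N\big)^m.
\]
The symbol of $J$ lies in $(0,1]$ and equals $1+\order(|h\xi|^{2N})$. Moreover $J$ is divisible by $\prod_jY_j^m$, and $2h\partial_jY_j=S_{-e_j}-S_{e_j}$. Hence for $|\alpha|\le m$ we can write $(h\partial)^\alpha J$ as a polynomial $\Pi_\alpha$ in the $S_v$, with no constant term and with coefficients independent of $h$. We fix these polynomials.

We now replace the nonlocal operators $S_v$ by hyperbolic ones. For $v\in\{0,\pm e_1,\dots,\pm e_d\}$ let $R_vf$ be the solution of
\[
\tau\partial_tw+hv\cdot\nabla w+w=f,\qquad w|_{t=0}=0.
\]
The $R_v$ and $S_v$ are commuting convolutions, and are contractions on $L^1(0,T;H^\sigma)$ and $L^\infty(0,T;H^\sigma)$. Let $W=1-R_0$ and $Z_v=W(1+R_v)$. Write $\lambda$ for $\tau\partial_t$ and $\zeta$ for $h\nabla$, so that $R_v$ has Fourier--Laplace symbol $(1+\lambda+v\cdot\zeta)^{-1}$ and $W$ has symbol $\lambda/(1+\lambda)$. A direct computation gives $(1-Z_v)S_v=R_0R_v$. Therefore
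\begin{align}\label{tS}
\tS_v:=\sum_{j=0}^{N-1}Z_v^jR_0R_v=S_v-(1+R_v)^NS_vW^N.
\end{align}
Substituting $\tS_v$ for $S_v$ in $\Pi_\alpha$ gives a polynomial in the $R_v$,
\[
\tPi_\alpha=\sum_{\beta\ne0}\pi_{\alpha\beta}R^\beta,\qquad R^\beta=\prod_vR_v^{\beta_v}.
\]
Here $|\beta|$ is at most a number depending only on $m,d,N$. Let $\rho_\beta(\lambda,\zeta)$ be the symbol of $R^\beta$. By \eqref{tS}, near the origin
\begin{align}\label{consistency}
\sum_\beta\pi_{\alpha\beta}\rho_\beta(\lambda,\zeta)=\zeta^\alpha+\order(|\lambda|^N+|\zeta|^N).
\end{align}

For each $\beta\neq0$ in this range choose a velocity $v(\beta)$ with $\beta_{v(\beta)}>0$, and obtain $\beta'$ from $\beta$ by lowering that entry by one. The hyperbolization of \eqref{system} is
\begin{subequations}\label{big}
\begin{align}
\partial_tq_0&=\sum_{\alpha,\beta}h^{-|\alpha|}\pi_{\alpha\beta}P_\alpha w_\beta-\gamma q_0,\label{biga}\\
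\tau\partial_tw_\beta+hv(\beta)\cdot\nabla w_\beta&=w_{\beta'}-w_\beta,\qquad w_0:=q_0,\label{bigb}
\end{align}
\end{subequations}
where $\gamma>0$ is a small damping constant. The principal part is diagonal, the speeds are at most $c$, and the number of unknowns $q=(q_0,w)$ does not depend on $h$.

The key point is that the time lag in \eqref{bigb} is harmless as soon as $\tau$ is slightly smaller than $h^m$. We allow variable coefficients for later use. Write $\|f\|_*=\int_0^T\|f(t)\|\,dt$.

\begin{lemma}\label{lem:lag}
Let $\tG$ be a fixed finite sum of products of the $\tS_v$ and of multiplications by smooth matrices $a(x,t)$, which are bounded together with their derivatives uniformly in $h$. Let $G$ be the same expression with $S_v$ in place of $\tS_v$. If $\partial_t\phi=h^{-m}\tG\phi+f$ on $(0,T)$, then $\partial_t\phi=h^{-m}G\phi+f_1$, where
\[
\|f_1\|_*\le C\big(h^{-m}\delta^N\|\phi\|_*+\|f\|_*+\|\phi(0)\|\big)
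\]
and $C$ is independent of $T$.
\end{lemma}
\begin{proof}
Put $\mu_k(\psi)=\sum_{j=0}^k\delta^{k-j}\|W^j\psi\|_*$. Bounded operators that commute with $W$, such as $\tS_v$ and $R_0$, are bounded for each $\mu_k$. So are the multiplications, by induction on $k$. Indeed, $\mu_k(a\psi)=\delta\mu_{k-1}(a\psi)+\|W^k(a\psi)\|_*$, and the identity
\[
W(a\psi)=aW\psi+\tau R_0\big((\partial_ta)R_0\psi\big)
\]
gives $\|W^k(a\psi)\|_*\le C\mu_{k-1}(W\psi)+C\tau\mu_{k-1}(\psi)\le C\mu_k(\psi)$.

Next, $W\phi=\tau R_0\partial_t\phi+e^{-t/\tau}\phi(0)$. Apply $W^{k-1}$, and use the equation for $\phi$ and $\tau h^{-m}=\delta$. This gives
\[
\mu_k(\phi)\le C\delta\mu_{k-1}(\phi)+C\tau(\|f\|_*+\|\phi(0)\|),
\]
and hence $\mu_N(\phi)\le C\delta^N\|\phi\|_*+C\tau(\|f\|_*+\|\phi(0)\|)$.

Finally, replace the factors $\tS_v$ in $\tG$ by $S_v$ one at a time. By \eqref{tS}, each difference contains a factor $W^N$, so $\|(\tG-G)\phi\|_*\le C\mu_N(\phi)$. Since $f_1=f+h^{-m}(\tG-G)\phi$, the lemma follows.
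\end{proof}

\begin{thm}\label{thm:stable}
Let \eqref{system} be stable, let $s>0$, and take $\gamma=h^s$ and $N\theta>m+s$. For all small $h$ and all $t\ge0$, solutions of \eqref{big} satisfy
\[
\|q(t)\|\le C\|q(0)\|,\qquad\|q_0(t)\|\le C\big(\|q_0(0)\|+\delta\|w(0)\|\big).
\]
\end{thm}
\begin{proof}
The equations \eqref{bigb} are triangular, so $w_\beta=R^\beta q_0+w_\beta^\circ$ with $\|w^\circ(t)\|\le Ce^{-t/(2\tau)}\|w(0)\|$. Thus $\partial_tq_0=h^{-m}\tG q_0+f$, where $h^{-m}G=JP(\partial)-\gamma$ and $\|f\|_*\le C\delta\|w(0)\|$. The positive symbol of $J$ merely rescales time in each Fourier mode, so $\|e^{t(JP(\partial)-\gamma)}\|\le Me^{-\gamma t}$. Duhamel's formula and Lemma \ref{lem:lag} give, for every $T$,
\[
\sup_{t\le T}\|q_0(t)\|+\gamma\|q_0\|_*\le Ch^{-m}\delta^N\|q_0\|_*+C\big(\|q_0(0)\|+\delta\|w(0)\|\big).
\]
Since $h^{-m}\delta^N=o(\gamma)$, the first term on the right is absorbed. This proves the second estimate, and the formula for $w_\beta$ then gives the first.
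\end{proof}

\section{Accuracy of the hyperbolic approximations}\label{sec:accuracy}
By a \emph{hyperbolization of speed $c$} we mean any constant-coefficient system with local initial data,
\begin{align}\label{any}
\partial_tq+\sum_jA_j\partial_jq=Bq,\qquad q|_{t=0}=\mathcal V(\partial)u_0.
\end{align}
Here the $A_j$ are symmetric, $\|\sum_j\xi_jA_j\|\le c|\xi|$, and $\mathcal V(\partial)$ is a matrix differential operator. The first $n$ components $q_0$ approximate the solution $u$ with data $u_0$. System \eqref{big} has this form, and so does \eqref{small} in the variables $D^{1/2}q$. Fix $T>0$, and define the error for $H^s$ data by
\[
E_s=\sup\big\{\|q_0(t)-u(t)\|:\ 0\le t\le T,\ u_0\in C_c^\infty,\ \|u_0\|_{H^s}\le1\big\}.
\]
This is also the supremum, over $t$ and $\xi$, of $\jp\xi^{-s}$ times the norm of the error in the Fourier mode $\xi$.

We begin with the scalar system. Let $\ell$ be the degree of $\re p(ik)$, with $\ell=0$ if this is constant, and put
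\[
r=3m-2-\ell\ \ge\ 2m-2.
\]

\begin{thm}\label{thm:rate}
Consider the system of Theorem \ref{thm:scalar} with $q_0(0)=u_0$ and $\tau$ small. If $q_j(0)=\partial_x^ju_0$ and $s\ge m-1$, then
\[
C^{-1}\tau^{\min(1,s/r)}\le E_s\le C\tau^{\min(1,s/r)}.
\]
If instead $q_j(0)=0$ for $j\ge1$, then $E_s\le C\tau^{s/r}$ for $0\le s\le r/2$, and $q_0\to u$ in $C([0,T];L^2)$ for every $u_0\in L^2$.
\end{thm}

For $m\ge3$ the speed of this system is of order $1/\tau$, so its error is never smaller than order $1/c$. Our main theorem shows that much more is possible.

\begin{thm}\label{thm:main}
Let \eqref{system} be stable and let $s,\varepsilon>0$. For suitable $\theta$ and $N$, and $\gamma=h^s$, the systems \eqref{big} are stable uniformly for large $c$. With initial data involving derivatives of $u_0$ of order at most $s$, they satisfy
\[
E_s\le Cc^{-\frac{s}{m-1}+\varepsilon}.
\]
With $q_0(0)=u_0$ and $w(0)=0$, we have $q_0\to u$ in $C([0,T];L^2)$ for every $u_0\in L^2$.
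\end{thm}

Stability of \eqref{system} cannot be dropped, since a limit of uniformly bounded solution operators is bounded. The remaining features of these theorems are also sharp.

\begin{thm}\label{thm:lower}
Let $s>0$.
\begin{enumerate}
\item[(a)] For each stable system \eqref{system} there is a $C$ such that every hyperbolization of speed $c\ge C$, of any size, has $E_s\ge C^{-1}c^{-s/(m-1)}$.
\item[(b)] For $\partial_tu\pm\partial_x^mu=0$ with $m\ge3$ odd, every sequence of stable hyperbolizations of bounded size with $c\to\infty$ has $c^{s/(m-1)}E_s\to\infty$.
\item[(c)] No sequence of hyperbolizations of \eqref{scalar} with fewer than $m$ unknowns has $E_s\to0$.
\end{enumerate}
\end{thm}

For the linear KdV equation, the system of \cite{KB} thus has error of exact order $c^{-\min(1,s/7)}$ when $s\geq2$, whereas the optimal exponent is $s/2$. For the heat equation, $r=2$ and $c=\tau^{-1/2}$, so Cattaneo's system attains the bound in (a) when $s\le2$.

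\subsection{Proof of Theorem \ref{thm:rate}}
Fix $k$, evaluate all polynomials at $z=ik$, and take $\hat u_0=1$. Write $|q|_D^2=q^*Dq$. Since $L+L^*=2gg^T$, solutions of $D\partial_tq+Lq=f$ satisfy
\begin{align}\label{duh}
|q(t)|_D\le|q(0)|_D+\int_0^t|D^{-1}f|_D\,dt'.
\end{align}
Define a corrector $X(z)$ by $X_0=0$ and $(LX)_i=z^i$ for $i\ge1$. By \eqref{explicit}, this means $\sum_ja_{i,j-1}x_j=z^i$, where $x_j=zX_{j-1}-X_j$. So each $x_j$ is a polynomial of degree at most $m-1$, and the last equation gives $x_1=z^{m-1}/\alpha_m$. Hence $X_j=-\sum_{l\le j}z^{j-l}x_l$ has degree at most $m+j-2$, and $X_{m-1}$ has leading term $-z^{2m-3}/\alpha_m$. Consequently $b=(LX)_0$ has leading term $-z^{2m-2}$.

Put $\lambda=p+\tau pb$ and $\bar q=(V+\tau pX)e^{-\lambda t}$. Then $\bar q_0=e^{-\lambda t}$ and
\begin{align}\label{resid}
D\partial_t\bar q+L\bar q=-\tau^2p\big(b(V-e_0)+\lambda X\big)e^{-\lambda t}.
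\end{align}
Let $\eta=\tau\jp k^r$, so that $\tau\jp k^{2m-2}\le\eta$ and $|\lambda-p|\le C\eta\jp k^\ell$. We have $1+\re p\ge2\kappa\jp k^\ell$ for some $\kappa>0$. Hence, if $\eta$ is at most a small constant $\eta_0$, every point of the segment $[p,\lambda]$ has real part at least $\kappa\jp k^\ell-1$.

Assume $\eta\le\eta_0$. The residual $f$ in \eqref{resid} has first entry zero, so
\[
|D^{-1}f|_D\le C\tau^{3/2}\jp k^{4m-3}|e^{-\lambda t}|\le C\eta^{3/2}\jp k^\ell e^{-\kappa t\jp k^\ell},\qquad t\le T.
\]
Also $|\bar q(0)-V|_D\le C\tau^{3/2}\jp k^{3m-3}\le C\eta^{3/2}$. For the data $\hat q(0)=V$, \eqref{duh} now gives
\begin{align}\label{twoterm}
|\hat q_0-e^{-\lambda t}|\le C\eta^{3/2},\qquad\text{while}\qquad|e^{-\lambda t}-e^{-pt}|\le C\eta\,t\jp k^\ell e^{-\kappa t\jp k^\ell}\le C\eta.
\end{align}
For $\eta>\eta_0$, the error is at most $1+|V|_D\le C(1+\tau^{1/2}\jp k^{m-1})\le C\eta^{(m-1)/r}$. In both cases it is at most $C\eta^{\min(1,s/r)}$, which proves the upper bound.

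For the lower bound, choose $k_0$ so that $|pb|\ge C^{-1}\jp k^{3m-2}$ for $k\ge k_0$, and take $t=T\jp k^{-\ell}$. Then $|e^{-pt}|\ge C^{-1}$ and $|\lambda-p|t$ is comparable to $\eta$. By \eqref{twoterm}, the error is at least $C^{-1}\eta$ whenever $\eta$ is at most a small constant $\eta_1$. Taking $k=k_0$ gives $E_s\ge C^{-1}\tau$, and taking $\eta=\eta_1$ gives $E_s\ge C^{-1}\tau^{s/r}$.

With zero auxiliary data, $\hat q_0$ changes by at most $|V-e_0|_D\le C\eta^{1/2}$, and the error never exceeds $2$. It is therefore at most $C\eta^{s/r}$ for $s\le r/2$. Convergence for $L^2$ data follows by density. \qed

\subsection{Proof of Theorem \ref{thm:main}}
Choose $\theta$ so that $s(1-\theta)/(m-1+\theta)\ge s/(m-1)-\varepsilon$, and then $N$ with $N\theta>m+s$. Theorem \ref{thm:stable} gives uniform stability, and by Plancherel's theorem its bound holds for each Fourier mode. Put $K=h^{\theta-1}$ and
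\[
\varrho_\beta(\xi)=\rho_\beta\big(\tau P(i\xi),ih\xi\big).
\]
We have $\tau P(i\xi)=\delta\sum_\alpha h^{m-|\alpha|}P_\alpha(ih\xi)^\alpha$. So, as a function of $h\xi$, the matrix $\varrho_\beta$ is analytic and bounded on a fixed complex ball, uniformly for small $h$. Let $\mathcal V_\beta(i\xi)$ be its Taylor polynomial of degree $\lfloor s\rfloor$, and take the data $q_0=u_0$, $w_\beta=\mathcal V_\beta(\partial)u_0$. Cauchy's estimates give
\[
\|\mathcal V_\beta(i\xi)\|\le C(1+|h\xi|^s)\ \text{ for all }\xi,\qquad\|\mathcal V_\beta(i\xi)-\varrho_\beta(\xi)\|\le C|h\xi|^s\ \text{ for }\jp\xi\le K.
\]

If $\jp\xi\le K$, then $|h\xi|\le\delta$ and $\|\tau P(i\xi)\|\le C\delta$. The functions $\hat u$ and $\varrho_\beta\hat u$ solve the Fourier transform of \eqref{bigb} exactly. By \eqref{consistency}, they solve that of \eqref{biga} up to a residual bounded by $C(h^{-m}\delta^N+\gamma)|\hat u_0|\le Ch^s|\hat u_0|$. Stability and Duhamel's formula give
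\[
|\hat q_0-\hat u|\le C(|h\xi|^s+Th^s)|\hat u_0|\le CK^{-s}\jp\xi^s|\hat u_0|.
\]
If $\jp\xi>K$, stability alone gives $|\hat q_0-\hat u|\le C(1+|h\xi|^s)|\hat u_0|\le CK^{-s}\jp\xi^s|\hat u_0|$. Thus $E_s\le CK^{-s}$, and $K=c^{(1-\theta)/(m-1+\theta)}$ by \eqref{params}.

For $u_0\in H^s$, replacing these auxiliary data by zero changes $q_0$ by $\order(\delta)$, by Theorem \ref{thm:stable}. The last assertion follows by density. \qed

\subsection{Proof of Theorem \ref{thm:lower}}
Throughout this proof let $K=c^{1/(m-1)}$.

\emph{Part (a).} Let $P_m$ be the principal part of $P$. Then $e^{tP_m(i\xi)}=\lim_{K\to\infty}e^{tK^{-m}P(iK\xi)}$ is bounded by $M$ for $t\ge0$. Choose a real $\xi_0$ with $P_m(i\xi_0)\ne0$. This matrix cannot be nilpotent, so it has an eigenvalue $\lambda\ne0$, with left eigenvector $l$. Take $\varphi\in C_c^\infty(\{|x|<1\})$ with $l\hat\varphi(0)\ne0$, and put $\psi=e^{P_m(\partial)}\varphi$.

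If $\psi$ had compact support, then $l\hat\psi(z\xi_0)=e^{\lambda z^m}l\hat\varphi(z\xi_0)$ would hold for all complex $z$. This would exhibit $e^{\lambda z^m}$ as a quotient of entire functions of order at most one, which is impossible for $m\ge2$. Hence $\|\psi\|_{L^2(|x|>2)}>0$.

Now take $u_0=K^{d/2}\varphi(Kx)$ and $t=K^{-m}$, so that $\|u_0\|_{H^s}\le CK^s$. By finite speed of propagation, $q(t)$ vanishes for $|x|>K^{-1}+ct=2/K$. On the other hand, $K^{-d/2}u(x/K,t)\to\psi$ in $L^2$ as $K\to\infty$, by dominated convergence in $\xi$. Therefore $\|q_0(t)-u(t)\|\ge\frac12\|\psi\|_{L^2(|x|>2)}$ for large $K$, which proves (a).

\emph{An estimate for the eigenvalues.} For (b) and (c) we may assume that the size $\nu$ of the system is constant. Fix a real $k$, take $\hat u_0=1$, and put $f(t)=\hat q_0(k,t)e^{tp(ik)}$. Let $\mu_1,\dots,\mu_\nu$ be the eigenvalues of $B-ikA_1+p(ik)I$, and suppose that all $|\mu_j|\ge\rho>0$. Then $\prod_j(1-\mu_j^{-1}\partial_t)f=0$. Fix a nonnegative $\psi\in C_c^\infty(0,T)$ with integral one, and let $\Psi=\prod_j(1+\mu_j^{-1}\partial_t)\psi$. Since $\int f\Psi=0$ and $\int\Psi=1$,
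\begin{align}\label{test}
1\le\|\Psi\|_{L^1}\sup_{t\le T}|f(t)-1|\le C_\rho\sup_{t\le T}|f(t)-1|.
\end{align}
Here $C_\rho$ depends only on $\rho,\nu,\psi$, and $C_\rho\to1$ as $\rho\to\infty$.

\emph{Part (b).} Suppose that $E_s\le CK^{-s}$ along a subsequence. Since $|e^{tp(ik)}|=1$, there is a $\kappa_0>0$ such that $|f-1|\le1/2$ for $|k|\le\kappa_0K$ and $K$ large. By \eqref{test}, the matrix $B-ikA_1$ then has an eigenvalue within a fixed distance of $-p(ik)$. Consider the polynomials
\[
\chi_K(\lambda,\kappa)=\det(K^m\lambda I-B+iK\kappa A_1),
\]
rescaled so that their largest coefficient has modulus one. They have total degree at most $\nu$, so a subsequence converges to a polynomial $\chi\not\equiv0$. For real $|\kappa|\le\kappa_0$, the polynomial $\chi_K(\cdot,\kappa)$ has a zero at $-p(i\kappa)+\order(K^{-m})$. Hence $\chi(-p(i\kappa),\kappa)=0$ for these $\kappa$, and thus for all complex $\kappa$.

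The entire function $k\mapsto e^{t(B-ikA_1)}$ has exponential type at most $ct$. By stability it is bounded on the real axis, uniformly in $t\geq0$. By the Phragm\'en--Lindel\"of theorem, its norm is at most $e^{ct|\im k|}$ times that bound. So the eigenvalues of $B-ikA_1$ have real part at most $c|\im k|$, and $\chi_K$ has no zeros in the convex open set $\{\re\lambda>|\im\kappa|\}\subset\mathbb C^2$. By Hurwitz's theorem, neither does $\chi$. But there is a complex $\kappa$ with $|\kappa|=2$ and $-p(i\kappa)=2^m$, and the zero $(2^m,\kappa)$ of $\chi$ lies in this set. This is a contradiction.

\emph{Part (c).} If $E_s\to0$, then $f\to1$ uniformly for each $k$. By \eqref{test}, the distance from $-p(ik)$ to the spectrum of $B-ikA_1$ tends to zero. As above, a subsequence of the normalized polynomials $\det(\lambda I-B+ikA_1)$ converges to a nonzero polynomial of total degree at most $\nu$ that vanishes on $\lambda=-p(ik)$. It is divisible by $\lambda+p(ik)$, so $\nu\ge m$. \qed

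\section{Nonlinear Equations}\label{sec:nonlinear}
We now consider, on the torus $\mathbb T^d$, a possibly fully nonlinear system
\begin{align}\label{nl}
H(u)\partial_tu=F\big((\partial^\alpha u)_{|\alpha|\le m}\big),\qquad m\ge2.
\end{align}
Let $u\in C^\infty(\mathbb T^d\times[0,T])$ be a solution. We assume that $F$ and $H$ are smooth near the values their arguments take along $u$, and that $H$ is symmetric positive definite. Let $\mathcal L(t)=\sum_\alpha a_\alpha(x,t)\partial^\alpha$ be the linearization of the right side about $u$. Our stability hypothesis is that, for some $\omega\ge0$,
\begin{align}\label{energy}
\int\phi\cdot\mathcal L(t)\phi\,dx\le\omega\|\phi\|^2\qquad\text{for all smooth }\phi\text{ and }0\le t\le T.
\end{align}

In the notation of Section \ref{sec:systems}, we filter both the arguments and the value of $F$:
\begin{subequations}\label{nlH}
\begin{align}
H(q_0)\partial_tq_0&=\sum_\beta\pi_{0\beta}y_\beta,\label{nlHa}\\
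\tau\partial_tw_\beta+hv(\beta)\cdot\nabla w_\beta&=w_{\beta'}-w_\beta,&w_0&:=q_0,\\
\tau\partial_ty_\beta+hv(\beta)\cdot\nabla y_\beta&=y_{\beta'}-y_\beta,&y_0&:=F\Big(\Big(h^{-|\alpha|}\sum_\beta\pi_{\alpha\beta}w_\beta\Big)_{|\alpha|\le m}\Big).
\end{align}
\end{subequations}
This is a semilinear hyperbolic system with speeds at most $c$. Let $\rho_\beta^N$ be the Taylor polynomial of $\rho_\beta$ of total degree $N-1$, and put
\[
\bar w_\beta=\rho_\beta^N(\tau\partial_t,h\nabla)u,\qquad\bar y_\beta=\rho_\beta^N(\tau\partial_t,h\nabla)\big(H(u)\partial_tu\big).
\]
As initial data we take $(u,\bar w,\bar y)$ at $t=0$. Time derivatives can be eliminated by \eqref{nl}, so these data are pointwise functions of $u_0$ and finitely many of its derivatives.

\begin{thm}\label{thm:nonlinear}
Assume \eqref{energy}. Let $k>0$, let $\sigma>d/2$ be an integer, and take
\[
N>\max\{m/\theta,\ 2m\sigma+3m+1,\ m(1+\sigma+k)\}.
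\]
For all large $c$, system \eqref{nlH} has a unique solution in $C([0,T];H^\sigma)$, and
\[
\sup_{0\le t\le T}\|q_0(t)-u(t)\|_{H^\sigma}\le Cc^{-k}.
\]
\end{thm}
\begin{proof}
The system is semilinear and $H^\sigma$ is an algebra, so there is a unique local solution. It continues as long as it is bounded in $H^\sigma$ and the arguments of $F$ and $H$ stay close to those for $u$. Below, $\order(\cdot)$ refers to the norm of $L^\infty(0,t;H^\sigma)$.

By \eqref{consistency}, $\sum_\beta\pi_{\alpha\beta}\rho_\beta^N=\zeta^\alpha$. Hence $(u,\bar w,\bar y)$ gives the exact arguments $\partial^\alpha u$ of $F$, and satisfies \eqref{nlHa} exactly. Since $(1+\lambda+v(\beta)\cdot\zeta)\rho_\beta=\rho_{\beta'}$ and $\tau\le h$, it satisfies the other equations up to $\order(h^N)$. Let $\phi=q_0-u$ and $\tJ=\tPi_0$. Solving for the differences $w-\bar w$ and $y-\bar y$, which vanish initially, we find
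\begin{align*}
H(u+\phi)\partial_t(u+\phi)-H(u)\partial_tu&=\tJ\big[F((\partial^\alpha u+z_\alpha)_\alpha)-F((\partial^\alpha u)_\alpha)\big]+\order(h^N),\\
z_\alpha&=h^{-|\alpha|}\tPi_\alpha\phi+\order(h^{N-m}).
\end{align*}
Put $X(t)=\sup_{t'\le t}\|\phi(t')\|_{H^\sigma}$, and consider times for which $X\le h^{m\sigma+2m+1}$. Then $\phi$ and $z$ are small, and Taylor expansion gives
\begin{align}\label{nlerr}
\partial_t\phi=H(u)^{-1}\tJ\sum_\alpha a_\alpha h^{-|\alpha|}\tPi_\alpha\phi+a\phi+f,\qquad f=\order(h^{N-m}+h^{-2m}X^2).
\end{align}
Here $a(x,t)$ is smooth and independent of $h$, and $\phi(0)=0$.

By Lemma \ref{lem:lag}, whose proof applies unchanged on the torus, $\partial_t\phi=H(u)^{-1}J\mathcal LJ\phi+a\phi+f_1$. Since $J$ is a self-adjoint contraction, \eqref{energy} gives $\int\phi\cdot J\mathcal LJ\phi\le\omega\|\phi\|^2$. Gr\"onwall's inequality for $\int\phi\cdot H(u)\phi$ then yields
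\[
\sup\|\phi\|\le C\|f_1\|_*\le Ch^{-m}\delta^N\sup\|\phi\|+C\sup\|f\|.
\]
As $N\theta>m$, we conclude that $\sup\|\phi\|\le C\sup\|f\|$.

Spatial derivatives commute with the $\tS_v$. So a derivative of $\phi$ of order $j$ satisfies the same linear equation, forced by the corresponding derivative of $f$ and by commutator terms of norm at most $Ch^{-m}\sup\|\phi\|_{H^{j-1}}$. By induction on $j\le\sigma$,
\[
X\le Ch^{-m\sigma}\big(h^{N-m}+h^{-2m}X^2\big)\le Ch^{N-m-m\sigma}+ChX.
\]
Thus $X\le Ch^{N-m-m\sigma}$. For small $h$ this is strictly better than the assumed bound on $X$, so by continuity the solution exists and satisfies it on all of $[0,T]$. Finally, $h^{N-m-m\sigma}\le h^{mk}\le c^{-k}$.
\end{proof}

Integration by parts verifies \eqref{energy} for every scalar equation $\partial_tu+\nabla\cdot f(u)+p(\partial)u=0$ with $\re p(i\xi)$ bounded below. This includes the KdV, Kawahara, Zakharov--Kuznetsov and Kuramoto--Sivashinsky equations. It also holds for the cubic Schr\"odinger equation in any dimension, and for positive solutions of $\partial_tu=u^3\partial_x^3u$, with $H=u^{-3}$. By G\aa rding's inequality, it holds whenever the linearization is strongly parabolic. Examples are the Cahn--Hilliard equation with any smooth potential, and the thin-film equation at positive solutions.

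\section{Discussion}\label{sec:discussion}
For linear constant-coefficient systems, stability of the original equation is the only condition needed for a stable hyperbolization, although the particular systems conjectured in \cite{KB} can be unstable. The results also bear on the question of efficiency raised there. A grid of spacing $1/K$ resolves $H^s$ data with error $K^{-s}$. By Theorem \ref{thm:lower}(a), matching this worst-case error requires a speed of order at least $K^{m-1}$. The usual CFL step is then $\order(K^{-m})$, as for a direct explicit discretization. Theorem \ref{thm:main} shows that hyperbolization need not be worse than this by more than an arbitrarily small power of $K$.

System \eqref{big} has many unknowns, and we make no claim that it is practical as it stands. The following questions remain open:
\begin{itemize}
\item the best exponent attainable with a given number of unknowns, and whether the optimal exponent is compatible with exact conservation of energy;
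\item whether \eqref{energy} can be weakened to well-posedness of the linearized problem;
\item the extension to mixed derivatives, as in the Camassa--Holm equation, and to boundary value problems.
\end{itemize}

\end{document}
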